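\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Class estimates by division]{Tauberian class estimates by division in the Fourier domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Tauberian theorems of Pilipovi\'c and Vindas on global and local class estimates. These theorems decide, from the growth of $(\ff\ast\varphi_y)(x)$, when a tempered distribution $\ff$ with values in a locally convex space has its values in a given Banach subspace. We integrate $|\hat\varphi(yu)|^2$ over the scales against a finite measure and divide by the resulting function of $u$. No wavelet analysis, reproducing formula, or extension theorem is needed, and every non-degenerate kernel is covered.
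\end{abstract}

\maketitle

\section{Introduction}

A Tauberian theorem recovers information about a function from its averages. The classical theory is presented in \cite{Korevaar}. Its multidimensional counterpart for generalized functions, which owes much to Vladimirov, Drozhzhinov, and Zav'yalov, is surveyed in \cite{Drozhzhinov}. The purpose of this article is to simplify the proof of one result in that tradition, the class estimate theorem of Pilipovi\'c and Vindas \cite{PV}, in both its global and its local form.

The setting is the following. A Banach space $E$ is continuously embedded in a Hausdorff locally convex space $X$. An $X$-valued tempered distribution $\ff$ is observed through its \emph{regularizing transform}
\[
M^{\ff}_{\varphi}(x,y)=(\ff\ast\varphi_y)(x),\qquad x\in\R^n,\ y>0,
\]
where $\varphi\in\Sch(\R^n)$ and $\varphi_y(t)=y^{-n}\varphi(t/y)$. Suppose that this transform is $E$-valued and that its norm grows at most polynomially in $|x|$, $y$, and $1/y$, pointwise or in an integral sense. Such a bound is called a \emph{class estimate}. One wants to deduce that $\ff$ is $E$-valued apart from a correction term with small spectrum.

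The first theorems of this kind are due to Drozhzhinov and Zav'yalov \cite{DZ1,DZ2}, who imposed a condition on the Taylor polynomials of $\hat\varphi$. Pilipovi\'c and Vindas \cite{PV0,PV} showed that it is enough for $\hat\varphi$ to vanish identically on no ray from the origin. Their proof, the simplest earlier one known to us, rests on the wavelet analysis of \cite{Holschneider,PV1}. It uses the continuity of the wavelet transform and of the synthesis operator between the Lizorkin space and a test function space on the half-space, the existence of reconstruction wavelets, and Calder\'on's inversion formula. In the global case it also transfers the estimate to an auxiliary wavelet and extends an $E$-valued Lizorkin distribution to a tempered one.

We replace all of this by division by a single scalar function,
\[
m(u)=\int|\hat\varphi(yu)|^2\Big(y+\frac1y\Big)^{-K}\frac{\dd y}{y}.
\]
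For large $K$ the weight absorbs the growth allowed by the class estimate, so $m\hat\ff$ is given, off the origin, by an absolutely convergent integral in $E$. A change of variables shows that $1/m$ grows at most like a power of $|u|+1/|u|$. Hence we can divide by $m$, and the $E$-valued part of $\ff$ is obtained from an explicit formula. The global and local theorems differ only in the interval of integration and in the way test functions are made to vanish near the zeros of $m$.

The individual devices are old. Division on the Fourier side goes back to Wiener \cite{Wiener}. Multiplying by complex conjugates and dividing by a sum of squares is the usual way to invert a frame operator \cite{DGM} and to construct Calder\'on formulas (see \cite{BC} for such formulas and their history). The reconstruction wavelet of \cite{PV} is itself such a quotient, with a dilation invariant denominator; our simplification comes from giving up that invariance. At the origin we use the classical regularization by subtraction of a Taylor polynomial \cite[Chap.~I]{GS}. From \cite{PV} we keep three short auxiliary arguments: the expansion \eqref{expansion}, Lemma \ref{removal}, and the convolution estimate that ends the proof of Theorem \ref{local}. All three are proved here.

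Section \ref{prelim} contains notation and definitions. Section \ref{averaging} proves the two properties of $m$ just mentioned. Section \ref{main} derives from them the main theorems, Theorems \ref{global} and \ref{local}, and the resulting characterizations of $\Sch'(\R^n,E)$. Section \ref{strong} is a supplement on the kernels of Drozhzhinov and Zav'yalov. Our theorems carry the same numbers as their counterparts in the arXiv version of \cite{PV}, to which all our references to that paper are made. One clause in Theorem \ref{local}, on the choice of a cut-off function, is stated in the form actually proved in \cite{PV}; Example \ref{cutoff} shows that this adjustment is necessary.

\section{Preliminaries}\label{prelim}

The spaces $E\subset X$ are as in the introduction, and $\|\cdot\|$ is the norm of $E$. Measurability and integrals of $E$-valued functions are those of Bochner. The letters $C,c$ denote positive constants that may change from line to line. We use only textbook facts about scalar distributions \cite{Hormander}. We abbreviate
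\[
[y]=y+\frac1y\quad(y>0),\qquad [u]=|u|+\frac1{|u|}\quad(u\in\R^n\setminus\{0\}).
\]
Note that $[1/y]=[y]\geq\max\{1,y,1/y\}$ and $[sy]\leq[s][y]$.

\subsection{Test functions and kernels}
The Fourier transform is $\hat\rho(u)=\int\rho(t)e^{-iu\cdot t}\dd t$. The topology of $\Sch(\R^n)$ is given by the norms
\[
\nu_N(\rho)=\max_{|\alpha|\leq N}\sup_{u\in\R^n}(1+|u|)^N|\partial^\alpha\rho(u)|.
\]
Let $W_l$ be the space of $\sigma\in C^l(\R^n)$ with $\|\sigma\|_{W_l}=\sum_{|\alpha|\leq l}\|\partial^\alpha\sigma\|_{L^1}<\infty$. Since $(ix)^\alpha\hat\sigma(x)$ is the Fourier transform of $\partial^\alpha\sigma$,
\begin{equation}\label{decay}
|\hat\sigma(x)|\leq C\|\sigma\|_{W_l}(1+|x|)^{-l}.
\end{equation}
For $\varphi\in\Sch(\R^n)$ and $q\in\N=\{0,1,\dots\}$ we put $P^\varphi_q(u)=\sum_{|\alpha|=q}\partial^\alpha\hat\varphi(0)u^\alpha/\alpha!$.

\begin{definition}
A kernel $\varphi\in\Sch(\R^n)$ is \emph{non-degenerate} if for each unit vector $\omega$ there is $s>0$ with $\hat\varphi(s\omega)\neq0$. Its \emph{index} $\tau$ is the infimum of the numbers $r>0$ such that, for every $\omega$, one can take $s<r$.
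\end{definition}

The index is finite because $\hat\varphi$ is continuous and the unit sphere is compact.

\subsection{Vector-valued distributions}
We write $\Sch'(\R^n,X)$ for the space of continuous linear maps $\Sch(\R^n)\to X$. Fourier transforms, derivatives, and products and convolutions with test functions are defined by transposition; they preserve the subspace $\Sch'(\R^n,E)$. For $w\in X'$ we set $\ff_w=w\circ\ff\in\Sch'(\R^n)$. The functionals $w$ separate the points of $X$. They are bounded on $E$, so they commute with Bochner integrals. Identities in $X$ therefore reduce to scalar ones.

Call a function $\mathbf F:\R^n\to X$ \emph{$E$-tempered} if it is $E$-valued almost everywhere, is measurable as an $E$-valued function, and $(1+|x|)^{-l}\|\mathbf F(x)\|$ is integrable for some $l$. If $\theta\in\Sch(\R^n)$ and the function $(\ff\ast\theta)(x)=\langle\ff,\theta(x-\cdot)\rangle$ is $E$-tempered, then
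\begin{equation}\label{regular}
\langle\ff\ast\theta,\rho\rangle=\int_{\R^n}\rho(x)(\ff\ast\theta)(x)\,\dd x,\qquad\rho\in\Sch(\R^n),
\end{equation}
because this holds for every $\ff_w$. In particular $\ff\ast\theta\in\Sch'(\R^n,E)$.

\subsection{Class estimates}
\begin{definition}
Let $I$ be $(0,\infty)$ or $(0,1]$. The transform $M^\ff_\varphi$ satisfies a \emph{class estimate over $I$} if, on $\R^n\times I$, it is $E$-valued almost everywhere and measurable as an $E$-valued function, and if for some $k,l\in\N$
\begin{equation}\label{class}
\int_I\int_{\R^n}[y]^{-k}(1+|x|)^{-l}\|M^\ff_\varphi(x,y)\|\,\dd x\,\dd y<\infty.
\end{equation}
The estimate is \emph{global} if $I=(0,\infty)$ and \emph{local} if $I=(0,1]$.
\end{definition}

In the local case $[y]^{-k}$ may be replaced by $y^k$. We record two simple facts.
\begin{enumerate}
\item[(A)] Under a class estimate over $I$, the function $\ff\ast\varphi_y$ is $E$-tempered for almost every $y\in I$, by Fubini's theorem.
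\item[(B)] If $\bg\in\Sch'(\R^n,E)$ and $\varphi\in\Sch(\R^n)$, then $M^\bg_\varphi$ satisfies a global class estimate and $\bg\ast\varphi$ is $E$-tempered. Indeed, $M^\bg_\varphi$ is continuous with values in $E$ and, for some $N$,
\[
\|M^\bg_\varphi(x,y)\|\leq C\nu_N(\varphi_y(x-\cdot))\leq C\nu_N(\varphi)[y]^{n+2N}(1+|x|)^N.
\]
\end{enumerate}

\section{Averaging the regularizing transform over the scales}\label{averaging}

In this section $\ff\in\Sch'(\R^n,X)$, the kernel $\varphi$ is non-degenerate with index $\tau$, and $M^\ff_\varphi$ satisfies a class estimate over $I$ with exponents $k,l$. Put $K=k+l+1$ and
\[
\dd\mu(y)=[y]^{-K}\frac{\dd y}{y},\qquad m(u)=\int_I|\hat\varphi(yu)|^2\,\dd\mu(y).
\]
The measure $\mu$ is finite. Fix any $r_0>\tau$ and let
\[
\Omega=\R^n\setminus\{0\}\ \text{ if }I=(0,\infty),\qquad\Omega=\{u:|u|\geq r_0\}\ \text{ if }I=(0,1].
\]
The first proposition is where non-degenerateness enters.

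\begin{proposition}\label{reciprocal}
The function $m$ is smooth off the origin and positive on $\Omega$. There is $L\in\N$ such that
\begin{equation}\label{inverse}
|\partial^\alpha(1/m)(u)|\leq C[u]^L,\qquad u\in\Omega,\ |\alpha|\leq l.
\end{equation}
\end{proposition}

\begin{proof}
Since $|\hat\varphi|^2\in\Sch(\R^n)$, we have for every $\alpha$, uniformly in $y>0$,
\begin{equation}\label{upper}
\big|\partial_u^\alpha|\hat\varphi(yu)|^2\big|=y^{|\alpha|}\big|(\partial^\alpha|\hat\varphi|^2)(yu)\big|\leq C_\alpha|u|^{-|\alpha|}.
\end{equation}
So $m$ is smooth off the origin, and $|\partial^\alpha m(u)|\leq C[u]^{|\alpha|}$.

If $|v|=r_0$, then $\hat\varphi(yv)\neq0$ for some $y\in(0,1)$, and hence $m(v)>0$. By compactness, $m\geq c$ on this sphere. Write $u\in\Omega$ as $u=sv$ with $s>0$ and $|v|=r_0$. In both cases $sI\supset I$, and therefore
\begin{equation}\label{lower}
m(u)=\int_{sI}|\hat\varphi(yv)|^2[y/s]^{-K}\frac{\dd y}{y}\geq[s]^{-K}m(v)\geq c[u]^{-K}.
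\end{equation}
As $\partial^\alpha(1/m)$ is a polynomial in $1/m$ and the derivatives of $m$, \eqref{inverse} follows.
\end{proof}

The second proposition is where the class estimate enters.

\begin{proposition}\label{operator}
There is a bounded linear map $\Lambda:W_l\to E$ such that
\begin{equation}\label{key}
\langle\hat\ff,\rho\rangle=\Lambda(\rho/m)\qquad\text{for all }\rho\in\D(\R^n)\text{ with }\supp\rho\subset\Omega.
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma\in W_l$ put $\sigma^y(u)=\overline{\hat\varphi(yu)}\,\sigma(u)$ and
\[
\Lambda\sigma=\int_I\int_{\R^n}\widehat{\sigma^y}(x)\,M^\ff_\varphi(x,y)\,\dd x\,\dd\mu(y).
\]
The scalar factor $\widehat{\sigma^y}(x)$ is continuous in $(x,y)$. By Leibniz's rule and \eqref{decay}, its modulus is at most $C\|\sigma\|_{W_l}[y]^l(1+|x|)^{-l}$. Since $[y]^{l-K}/y\leq[y]^{-k}$, the estimate \eqref{class} shows that the integral converges absolutely in $E$ and that $\|\Lambda\sigma\|\leq C\|\sigma\|_{W_l}$.

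For $\sigma\in\D(\R^n\setminus\{0\})$ and $w\in X'$,
\[
w(\Lambda\sigma)=\int_I\langle\ff_w\ast\varphi_y,\widehat{\sigma^y}\rangle\,\dd\mu(y)
=\int_I\langle\hat\ff_w,|\hat\varphi(y\,\cdot)|^2\sigma\rangle\,\dd\mu(y)=\langle\hat\ff_w,m\sigma\rangle.
\]
To justify the last step, write the scalar distribution $\hat\ff_w$ near $\supp\sigma$ as a derivative of a continuous function, and use \eqref{upper} and Fubini's theorem. Taking $\sigma=\rho/m$ gives \eqref{key}.
\end{proof}

\section{The Tauberian theorems}\label{main}

It remains to make the right side of \eqref{key} meaningful for every $\rho\in\Sch(\R^n)$. In the global case we subtract a Taylor polynomial from $\rho$; in the local case we cut $\rho$ off.

\subsection{Global class estimates}

\begin{theorem}\label{global}
Let $\ff\in\Sch'(\R^n,X)$, let $\varphi$ be non-degenerate, and suppose that $M^\ff_\varphi$ satisfies a global class estimate. Then there is $\GG\in\Sch'(\R^n,X)$ with $\supp\hat\GG\subset\{0\}$ and $\ff-\GG\in\Sch'(\R^n,E)$. Moreover,
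\begin{equation}\label{relations}
P^\varphi_q(\partial)\ff\in\Sch'(\R^n,E),\qquad q\in\N.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\chi\in\D(\R^n)$ equal to $1$ on the unit ball, and let $J=L+n+l$. For $\rho\in\Sch(\R^n)$ put
\[
R\rho(u)=\rho(u)-\chi(u)\sum_{|\beta|\leq J}\frac{\partial^\beta\rho(0)}{\beta!}u^\beta.
\]
For $|\alpha|\leq l$ we have $|\partial^\alpha R\rho(u)|\leq C\nu_{J+1}(\rho)[u]^{-L-n-1}$. This follows from Taylor's formula if $0<|u|\leq1$, and from the definition of $\nu_{J+1}$ if $|u|\geq1$. By \eqref{inverse},
\[
|\partial^\alpha(R\rho/m)(u)|\leq C\nu_{J+1}(\rho)[u]^{-n-1},\qquad u\neq0,\ |\alpha|\leq l.
\]
The right side is integrable, and it is $O(|u|^2)$ at the origin. Thus $R\rho/m$, with the value $0$ at the origin, is of class $C^l$, and $\|R\rho/m\|_{W_l}\leq C\nu_{J+1}(\rho)$. Consequently
\[
\langle\hat\bg,\rho\rangle=\Lambda(R\rho/m)
\]
defines $\bg\in\Sch'(\R^n,E)$. If $\rho\in\D(\R^n\setminus\{0\})$, then $R\rho=\rho$, so $\langle\hat\bg,\rho\rangle=\langle\hat\ff,\rho\rangle$ by \eqref{key}. The first assertion follows with $\GG=\ff-\bg$.

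We turn to \eqref{relations}. Each $\GG_w$, $w\in X'$, is a polynomial, because its Fourier transform is supported in $\{0\}$. Expanding $\GG_w(x-yt)$ in powers of $t$ and using $\int t^\alpha\varphi(t)\dd t=i^{|\alpha|}\partial^\alpha\hat\varphi(0)$, we get the finite sum
\begin{equation}\label{expansion}
w(M^\GG_\varphi(x,y))=\int_{\R^n}\GG_w(x-yt)\varphi(t)\,\dd t=\sum_q(-iy)^qP^\varphi_q(\partial)\GG_w(x).
\end{equation}
By (B), $M^\GG_\varphi=M^\ff_\varphi-M^\bg_\varphi$ satisfies a global class estimate, say with $d\geq1$ in place of $k$. For almost every $x$, the polynomial \eqref{expansion} is then integrable against $y^{-d}\dd y$ on $(1,\infty)$. So its degree in $y$ is less than $d$, whatever $w$ is.

By (A), there are distinct $y_1,\dots,y_d\in(0,1]$ with $\GG\ast\varphi_{y_j}\in\Sch'(\R^n,E)$. Lagrange interpolation at these nodes gives constants $c_{qj}$, independent of $w$ and $x$, such that $P^\varphi_q(\partial)\GG_w(x)=\sum_jc_{qj}(\GG_w\ast\varphi_{y_j})(x)$. Hence
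\[
P^\varphi_q(\partial)\ff=P^\varphi_q(\partial)\bg+\sum_{j=1}^dc_{qj}\,\GG\ast\varphi_{y_j}\in\Sch'(\R^n,E).\qedhere
\]
\end{proof}

One further convolution is enough to remove a correction term.

\begin{lemma}\label{removal}
Let $\ff=\bg+\GG$, where $\bg\in\Sch'(\R^n,E)$, $\GG\in\Sch'(\R^n,X)$, and $\supp\hat\GG$ is compact. Let $\varphi_0\in\Sch(\R^n)$ be such that $\hat\varphi_0$ has no zero on $\supp\hat\GG$ and $\ff\ast\varphi_0$ is $E$-tempered. Then $\ff\in\Sch'(\R^n,E)$.
\end{lemma}

\begin{proof}
Choose $\theta\in\Sch(\R^n)$ with $\hat\theta\hat\varphi_0=1$ near $\supp\hat\GG$. Then $\GG=\GG\ast\varphi_0\ast\theta=(\ff\ast\varphi_0-\bg\ast\varphi_0)\ast\theta$, which belongs to $\Sch'(\R^n,E)$ by \eqref{regular}.
\end{proof}

\begin{theorem}\label{globalchar}
Let $\ff\in\Sch'(\R^n,X)$, let $\varphi$ be non-degenerate, and let $\varphi_0\in\Sch(\R^n)$ have non-zero integral. Then $\ff\in\Sch'(\R^n,E)$ if and only if $M^\ff_\varphi$ satisfies a global class estimate and $\ff\ast\varphi_0$ is $E$-tempered.
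\end{theorem}

\begin{proof}
Necessity is (B). Sufficiency follows from Theorem \ref{global} and Lemma \ref{removal}.
\end{proof}

\subsection{Local class estimates}
As in \cite{PV}, we allow weighted mixed norms. Let $\Psi$ be a positive measurable function on $\R^n\times(0,1]$ such that, for some $a,b\in\N$,
\begin{equation}\label{weight}
\Psi(0,y)\geq cy^a,\qquad\Psi(x+t,y)\leq C\Psi(x,y)(1+|t|)^b.
\end{equation}
For arbitrary $p,p'\in[1,\infty]$, let $L^{p,p'}_\Psi(E)$ consist of the measurable $E$-valued functions $\mathbf F$, defined almost everywhere on $\R^n\times(0,1]$, for which $y\mapsto\|\Psi(\cdot,y)\mathbf F(\cdot,y)\|_{L^p(\R^n,E)}$ lies in $L^{p'}((0,1],\dd y/y)$. A local class estimate is the case $p=p'=1$, $\Psi(x,y)=y^{k+1}(1+|x|)^{-l}$.

\begin{theorem}\label{local}
Let $\ff\in\Sch'(\R^n,X)$, let $\varphi$ be non-degenerate with index $\tau$, and suppose that $M^\ff_\varphi\in L^{p,p'}_\Psi(E)$. Let $r>\tau$, and let $\chi\in\D(\R^n)$ be any function supported in $\{|u|\leq r\}$ and equal to $1$ in a neighborhood of $\{|u|\leq\tau\}$. Define $\GG$ by $\hat\GG=\chi\hat\ff$. Then
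\[
\ff-\GG\in\Sch'(\R^n,E)\qquad\text{and}\qquad M^{\ff-\GG}_\varphi\in L^{p,p'}_\Psi(E).
\]
Moreover, $\GG$ is given by an $X$-valued entire function, in the sense that $\langle\GG,\rho\rangle$ is the weak integral of $\rho\GG$ over $\R^n$ for all $\rho\in\Sch(\R^n)$. For each $w\in X'$ there are $C_w,N_w$ with
\begin{equation}\label{type}
|w(\GG(z))|\leq C_w(1+|z|)^{N_w}e^{r|\operatorname{Im}z|},\qquad z\in\mathbb C^n.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{weight}, $\Psi(x,y)\geq cy^a(1+|x|)^{-b}$. All mixed norms of $y(1+|x|)^{-n-1}$ with respect to $\dd x$ and $\dd y/y$ on $\R^n\times(0,1]$ are finite. H\"older's inequality therefore gives a local class estimate with $k=a$ and $l=b+n+1$.

Apply Section \ref{averaging} with $r_0>\tau$ chosen so that $\chi=1$ on $\{|u|\leq r_0\}$. By \eqref{inverse}, the map $\rho\mapsto(1-\chi)\rho/m$ is continuous from $\Sch(\R^n)$ to $W_l$. By \eqref{key},
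\[
\langle\hat\ff-\hat\GG,\rho\rangle=\langle\hat\ff,(1-\chi)\rho\rangle=\Lambda\big((1-\chi)\rho/m\big)
\]
for $\rho\in\D(\R^n)$. Both sides are continuous from $\Sch(\R^n)$ to $X$, so the identity extends to $\Sch(\R^n)$ by density. This proves that $\ff-\GG\in\Sch'(\R^n,E)$.

The other assertions are general properties of $\GG=\ff\ast\kappa$, where $\hat\kappa=\chi$. The function $\ff\ast\kappa$ represents $\GG$ weakly, by the scalar case of \eqref{regular}. It is the restriction to $\R^n$ of
\[
\GG(z)=(2\pi)^{-n}\langle\hat\ff(u),\chi(u)e^{iz\cdot u}\rangle.
\]
The power series in $z$ of $\chi(u)e^{iz\cdot u}$ converges in $\Sch(\R^n)$, so $\GG(z)$ is entire. The norm $\nu_N$ of this test function is at most $C_N(1+|z|)^Ne^{r|\operatorname{Im}z|}$, which gives \eqref{type}.

Finally, (A) and \eqref{regular} give $M^\GG_\varphi(x,y)=\int\kappa(t)M^\ff_\varphi(x-t,y)\dd t$ for almost every $y\in(0,1]$ and all $x$. This $E$-valued function is measurable by Fubini's theorem, and by \eqref{weight}
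\[
\Psi(x,y)\|M^\GG_\varphi(x,y)\|\leq C\int_{\R^n}(1+|t|)^b|\kappa(t)|\,\Psi(x-t,y)\|M^\ff_\varphi(x-t,y)\|\,\dd t.
\]
Young's inequality in $x$ shows that $M^\GG_\varphi$, and hence $M^{\ff-\GG}_\varphi$, lies in $L^{p,p'}_\Psi(E)$.
\end{proof}

The statement of \cite[Thm.~4.3]{PV} asks only that $\chi=1$ on $\{|u|\leq\tau\}$, whereas the cut-off in its proof equals $1$ on a larger ball. A variant of \cite[Ex.~4.3]{PV} shows that the neighborhood is needed, for every value of $\tau$.

\begin{example}\label{cutoff}
Let $n=1$ and $E=\ell^1$, and let $X$ be the space of all sequences with the product topology. Put $h(s)=e^{-1/s}$ for $s>0$ and $h(s)=0$ otherwise. Take
\[
\hat\varphi(u)=e^{-u^2}h(|u|-\tau)^2,\qquad\ff(t)=\big(e^je^{i(\tau+1/j)t}\big)_{j\geq1}.
\]
The index of $\varphi$ is $\tau$. For $y\leq1$ the $j$th coordinate of $M^\ff_\varphi$ has modulus at most $e^jh(1/j)^2=e^{-j}$, so a local class estimate holds. If $\chi(u)=1-h(|u|-\tau)$ near $[-\tau,\tau]$, then the $j$th coordinate of $\langle(1-\chi)\hat\ff,\rho\rangle$ is $2\pi\rho(\tau+1/j)$ for large $j$. This sequence is not in $\ell^1$ when $\rho(\tau)\neq0$.
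\end{example}

\begin{theorem}\label{localchar}
Let $\ff\in\Sch'(\R^n,X)$, let $\varphi$ be non-degenerate with index $\tau$, and let $\varphi_0\in\Sch(\R^n)$ satisfy $\hat\varphi_0(u)\neq0$ for $|u|\leq\tau$. Then $\ff\in\Sch'(\R^n,E)$ if and only if $M^\ff_\varphi$ satisfies a local class estimate and $\ff\ast\varphi_0$ is $E$-tempered.
\end{theorem}

\begin{proof}
Necessity is (B). For sufficiency, choose $r>\tau$ such that $\hat\varphi_0$ has no zero in $\{|u|\leq r\}$, and apply Theorem \ref{local} and Lemma \ref{removal}.
\end{proof}

If $\int\varphi\neq0$, then $\tau=0$ and (A) allows us to take $\varphi_0=\varphi_y$ for a suitable $y$. In that case the local class estimate alone characterizes $\Sch'(\R^n,E)$.

\section{Strongly non-degenerate kernels}\label{strong}

A kernel $\varphi$ is \emph{strongly non-degenerate} if $|\hat\varphi(u)|\geq c|u|^N$ for $|u|\leq r_0$, with some $N\in\N$ and $c,r_0>0$. As explained in \cite{PV}, these are the kernels considered in \cite{DZ2}. For them the scales $y\leq1$ already give a lower bound for $m$ near the origin.

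\begin{theorem}
Let $\ff\in\Sch'(\R^n,X)$, let $\varphi$ be strongly non-degenerate, and suppose that $M^\ff_\varphi$ satisfies a local class estimate. Then all conclusions of Theorem \ref{global} hold. If also $\ff\ast\varphi_0$ is $E$-tempered for some $\varphi_0\in\Sch(\R^n)$ with non-zero integral, then $\ff\in\Sch'(\R^n,E)$.
\end{theorem}

\begin{proof}
Here $I=(0,1]$ and $\tau=0$, so \eqref{lower} holds for $|u|\geq r_0$. For $0<|u|\leq r_0$,
\[
m(u)\geq c|u|^{2N}\int_0^1y^{2N}\dd\mu(y)\geq c[u]^{-2N}.
\]
Hence Propositions \ref{reciprocal} and \ref{operator} hold with $\Omega=\R^n\setminus\{0\}$, and the construction of $\bg$ and $\GG$ in the proof of Theorem \ref{global} applies unchanged. Lemma \ref{removal} gives the last assertion.

The interpolation argument for \eqref{relations} also applies, once the degree in $y$ of \eqref{expansion} is bounded independently of $w$. By (B), $M^\GG_\varphi$ satisfies a local class estimate, say with $l'$ in place of $l$. For almost every $y\in(0,1]$, the polynomial \eqref{expansion} thus has degree at most $l'$ in $x$. The same is then true of each coefficient $P^\varphi_j(\partial)\GG_w$. By Hilbert's basis theorem, finitely many polynomials $P^\varphi_0,\dots,P^\varphi_s$ generate the same ideal as all the $P^\varphi_q$. For $q>s$ we may therefore write $P^\varphi_q=\sum_{j\leq s}Q_{qj}P^\varphi_j$ with $Q_{qj}$ homogeneous of degree $q-j$. It follows that $P^\varphi_q(\partial)\GG_w=0$ for all $q>s+l'$ and all $w\in X'$, as required.
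\end{proof}

\end{document}
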